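# Dipolar Spin-Wave Interactions and the Magnetization of Quantum Hall Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin waves of the $\nu=1$ quantum Hall ferromagnet are electric dipoles. We show that their Coulomb exchange adds a term of order $T^{5/2}$ to the spin magnetization, and we calculate its coefficient exactly. This is the first effect of spin-wave interactions, and it has no counterpart in short-range spin models. The expansion through this order is proved for the full lowest-Landau-level Hamiltonian, with no screening parameter or selection of diagrams. The proof covers tori whose side exceeds the thermal wavelength by a factor that may grow as a small power of $1/T$.

PACS numbers: 73.43.-f, 75.10.Lp, 75.30.Ds

&nbsp;

At Landau level filling factor $\nu=1$, exchange polarizes a two-dimensional electron gas completely at $T=0$. NMR and optical experiments [1] have followed the loss of this polarization on heating. Kasner and MacDonald [2] calculated the magnetization $M(T)$ by dressing the electron propagator with one spin wave. Other theories replace the electrons by a continuum ferromagnet or a Heisenberg model [3]. The leading effect, the reduction of $M$ by an ideal gas of spin waves, is well understood, and for Heisenberg ferromagnets the ideal-gas limit is now a theorem [4]. Interactions are harder to control. In two-dimensional short-range magnets, effective field theory places them at order $T^4\ln T$ in the free energy [5], and hence at order $T^3\ln T$ in $M$.

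In this Letter we show that they appear earlier in the electron system. A spin wave of wavevector $k$ has a dipole moment proportional to $k$ [6], which reflects the electric charge of spin textures [7]. The resulting vertex is known from approximate bosonization [8], and two-spin-wave states have been studied in Ref. [9]. To our knowledge its effect on $M(T)$ has not been calculated. We obtain that effect together with a bound on everything omitted, which requires showing that no other states of the itinerant system contribute.

Consider $N$ electrons on a square torus of area $A=L^2=2\pi N$. We set $k_B$, the magnetic length and $\lambda=e^2/4\pi\epsilon\ell_c$ equal to one, and write $\beta=1/T$. Up to a constant, the lowest-Landau-level Hamiltonian is

$$
H_{\rm tot}=H+\Delta_z n,\qquad H=\frac1{2A}\sum_{q\ne0}v(q)\,\rho_q^\dagger\rho_q,\qquad v(q)=V(q)e^{-q^2/2}. \tag{1}
$$

Here $n$ counts reversed spins, so that $M/M_0=1-2\langle n\rangle/N$. The interaction is $V(q)=(2\pi/q)\int d\mu(\zeta)e^{-q|\zeta|}$. The probability distribution $\mu$ of vertical separations describes the well width, and we assume only that $\bar\zeta=\int|\zeta|\,d\mu$ is finite. The density $\rho_q$ is the sum over electrons of the magnetic translation $\tau_q$, minus ${\rm Tr}\,\tau_q$. These translations obey $\tau_q\tau_k=e^{iq\wedge k/2}\tau_{q+k}$, with $q\wedge k=q_xk_y-q_yk_x$.

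A state with $n$ reversed spins consists of $n$ minority-spin electrons and $n$ majority-spin holes. For $n=1$ its wavefunction is an $N\times N$ matrix, on which $\rho_q$ acts by commutation. The matrices $|k\rangle=\tau_k/\sqrt N$, with $k\in(2\pi/L)\mathbb Z^2$ taken modulo $L$, form an orthonormal basis of exact spin-wave states [6]:

$$
\rho_q|k\rangle=2i\sin\tfrac{q\wedge k}2\,|k+q\rangle,\qquad \epsilon(k)=\frac1A\sum_{q\neq0}v(q)(1-\cos q\wedge k). \tag{2}
$$

For $|k|\le1$, $\epsilon(k)$ lies between two positive multiples of $k^2$. In the plane $\epsilon=Dk^2-D'k^4+O(k^6)$, where $D=4\pi\rho_s$ and $\rho_s$ is the spin stiffness.

Our point of reference is the ideal Bose gas of the modes $|k|\le1$. Let $h=\Delta_z/T$ and $z=e^{-h}$. The gas has occupations $n_k=(e^{h+\beta\epsilon(k)}-1)^{-1}$ and free energy $F_0$, and its dipolar exchange energy is

$$
E_x=\frac{\pi}{A}\sum_{k\ne p}n_kn_p\frac{(k\wedge p)^2}{|k-p|}. \tag{3}
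$$

Our result is the following. *There are absolute constants $\delta_0>0$ and $b$ such that, for $0<\delta<\delta_0$ and uniformly in $T^{-1}\le N\le T^{-1-\delta}$ and $h\ge T^\delta$, the exact free energy and magnetization satisfy, as $T\to0$,*

$$
\frac FN=\frac{F_0+E_x}{N}+O(T^{4-b\delta}),\qquad
\frac M{M_0}=1-\frac2N\Big(\sum_kn_k+\frac{\partial E_x}{\partial\Delta_z}\Big)+O(T^{3-b\delta}). \tag{4}
$$

*If in addition $h$ is fixed and $NT\ge\ln^3\beta$, then with $t=T/D$,*

$$
\frac M{M_0}=1+t\ln(1-z)-\frac{2D'}{D}\,t^2\,{\rm Li}_2(z)+\frac{\sqrt\pi}{16D}\,t^{5/2}\,\Phi(z)+o(t^{5/2}), \tag{5}
$$

$$
\Phi(z)=\sum_{j,l\ge1}\frac{\sqrt{j+l}}{(jl)^{3/2}}\,z^{j+l}.
$$

For a layer of zero thickness $D=\sqrt{\pi/32}$, and the last two coefficients are $2D'/D=3/8$ and $\sqrt\pi/16D=2^{-3/2}$.

The proof of Eq. (4) has six steps. Put $\Theta=T^{-\delta}$. We write $X\lesssim Y$, or $X=O(Y)$ within these steps, if $X$ is bounded by $c\,\Theta^aY$ with an absolute exponent $a$ and a constant $c$ depending only on $\mu$ and $\delta$. Thus $\ln\beta$, $NT$ and $1/h$ are all $\lesssim1$. The letter $C$ denotes constants with no factor of $\Theta$. Terms smaller than every power of $T$ are called negligible and are omitted. They include the periodic images of Gaussians of unit width.

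**The first step** is an operator inequality that limits how the spin can vary over a distance $r$. Let $e_u$ and $d_u$ annihilate an electron and a hole in the normalized orbital $u$. For a one-particle operator $O$, let $R(O)$ be its sum over all electrons of both spins, minus ${\rm Tr}\,O$. The map $R$ preserves commutators, and

$$
R_{uv}\equiv R(|u\rangle\langle v|)=e_u^\dagger e_v-d_v^\dagger d_u .
$$

The charge $Q_u=R_{uu}$ has eigenvalues $0,\pm1$. Coherent states obey $|x\rangle\langle x|=N^{-1}\sum_qe^{-q^2/4-iq\cdot x}\tau_q$, so

$$
\int\frac{d^2x}{2\pi}\,Q_x^2=\frac1N\sum_qe^{-q^2/2}\rho_q^\dagger\rho_q\lesssim H. \tag{6}
$$

The last bound holds because $V(q)\ge(2\pi/q)e^{-q\bar\zeta}\gtrsim1$ for $q\le(\ln\beta)^{2/3}$, while larger $q$ are negligible.

We extend Eq. (6) to distant orbitals by a path argument, as is done for lattice spins [4]. Fix a state $X$ and put $\sigma(u,v)=\|R_{uv}X\|$. Let $v,v'$ be coherent states whose centers are between 1 and 2 apart, with phases chosen to make their overlap real. Their projectors $P,P'$, together with $[P,P']$ and $[P,[P,P']]$, span all operators on the plane of $v$ and $v'$, with bounded coefficients. Since $\|R_{uv}\|\le2$, any two unit vectors in this plane have $\sigma\le C[\sigma(v,v)+\sigma(v',v')]$.

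Now take the unit vector $w\propto v-v'$. The reflection $1-2|w\rangle\langle w|$ sends $v$ to $v'$ and moves any $u$ by at most $2w$ times a phase. It is implemented by $e^{i\pi Q_w}$, and $\|(e^{i\pi Q_w}-1)X\|=2\sigma(w,w)$. Therefore

$$
\sigma(u,v')\le\sigma(u,v)+4\sigma(w,w)+2\sigma(w,v')\le\sigma(u,v)+C[\sigma(v,v)+\sigma(v',v')].
$$

Join $x$ to $x+y$ by at most $2+|y|$ such steps, square, and integrate over $x$. With Eq. (6) this gives

$$
\int d^2x\;R_{x,x+y}^\dagger R_{x,x+y}\lesssim(1+y^2)H. \tag{7}
$$

With $n^e_u=e_u^\dagger e_u$, $n_u^h=d_u^\dagger d_u$ and $b_u=d_ue_u$, normal ordering gives

$$
R_{uv}^\dagger R_{uv}=n_v^e+n_u^h-{:}n_u^en_v^e{:}-{:}n_u^hn_v^h{:}-b_v^\dagger b_u-b_u^\dagger b_v .
$$

Average Eq. (7) over a Gaussian $y$ with variance $r^2$ per component, where $1\le r\le L$. Let $f_x$ be the average of $|x+y\rangle\langle x+y|$ over a Gaussian of half that variance. It is a density matrix with $\|f_x\|\le C/r^2$. Let $\nu_e(x)$ and $\nu_h(x)$ be the corresponding averages of $n^e$ and $n^h$. They commute, lie between 0 and 1, and satisfy $\int\nu\,d^2x/2\pi=n$ and ${:}\nu^2{:}\le\nu^2$. We obtain

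$$
n-\int\frac{d^2x}{4\pi}\,(\nu_e^2+\nu_h^2)-\sum_ke^{-(1+r^2)k^2/2}\,b_k^\dagger b_k\;\lesssim\;r^2H, \tag{8}
$$

where $b_k^\dagger$ creates an electron-hole pair in the state $|k\rangle$.

**The second step** shows that few spins are reversed. It uses the sign-free auxiliary-field representation [10], with a configuration-independent bound on the propagator in the manner of Vafa and Witten [11].

The Hamiltonian $H$ is a sum of squares of Hermitian operators $R(O)$. The Trotter and Hubbard-Stratonovich formulas therefore express $e^{-\beta H}$ as a probability average over unitary matrices $U$, where $U$ acts on every electron and $\bar U$ on every hole. Averaging over the phase of $U$ enforces equal numbers of the two. The partition function $Z$ is then the average of the positive weight $|\det(1+\sqrt z\,U)|^2$. Let $\mathbb E$ denote the normalized average with this weight.

For each $U$, Wick's theorem holds with the propagator $G=\sqrt z\,U(1+\sqrt z\,U)^{-1}$ for electrons and its complex conjugate for holes. Unitarity gives

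$$
\|G\|\le\frac{\sqrt z}{1-\sqrt z}\lesssim1,\qquad \tfrac12(G+G^\dagger)\le\tfrac12 .
$$

In particular $\langle b_k^\dagger b_k\rangle=N^{-1}\mathbb E\,{\rm Tr}(\tau_k^\dagger G\tau_kG^\dagger)\lesssim1$. The sum in Eq. (8) thus has expectation $\lesssim N/r^2$.

Put $\gamma={\rm Tr}(f_xG)$, so that $|1-\gamma|\ge\frac12$. Wick's theorem gives

$$
\langle\nu_e^2\rangle=\mathbb E\,\gamma^2+O(r^{-2}),\qquad
\langle\nu_e(1-\nu_e)\nu_h(1-\nu_h)\rangle=\mathbb E\,\big|\gamma(1-\gamma)+O(r^{-2})\big|^2 .
$$

The second expectation is at most $\frac14\langle\nu_e(1-\nu_e)\rangle$. Hence $\langle\nu_e^2\rangle\lesssim\langle\nu_e(1-\nu_e)\rangle+r^{-2}$, and the same holds for holes. Equation (8) now yields

$$
\langle n\rangle\lesssim r^2\langle H\rangle+N/r^2. \tag{9}
$$

There are at most $N^{2n}$ states with $n$ reversed spins, so the entropy obeys $S\le\langle n\rangle\ln(2N^2)+\ln2$. The polarized state has zero energy, so $F\le0$ and $\langle H\rangle\le TS\lesssim T(\langle n\rangle+1)$. Choose $r^2=\beta\Theta^{-a}$ with $a$ large enough to absorb this term into the left side of Eq. (9). Then $\langle n\rangle\lesssim1$ and $\ln Z\le S\lesssim1$.

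The same bound holds at temperature $2T$, and also for the ideal gas. States with $H_{\rm tot}\ge E_*$ have total Boltzmann weight at most $e^{-E_*/2T}Z(2T)$. We can therefore fix $E_*\lesssim T$ so that this weight is negligible in both systems. Only the sectors with $n\le\Theta E_*/T\lesssim1$ remain, and powers of $n$ may now be absorbed in $\lesssim$.

**The third step** maps bosons to these sectors exactly, in the spirit of Dyson's construction [12] and of composite-boson theory [13]. Treat the $n$ electrons and $n$ holes as distinguishable, and pair electron $i$ with hole $i$. In the basis $|k_1,\dots,k_n\rangle$, Eq. (2) gives $H=H_0+W$, with $H_0=\sum_i\epsilon(k_i)$, $W=\sum_{i<j}W_{ij}$ and

$$
W_{12}|k,p\rangle=\frac4A\sum_{q\ne0}v(q)\sin\tfrac{q\wedge k}2\,\sin\tfrac{q\wedge p}2\,|k+q,p-q\rangle. \tag{10}
$$

Let $P_\pi$ permute the holes, and define

$$
\Gamma=\sum_\pi{\rm sgn}(\pi)P_\pi,\qquad J=\Gamma/\sqrt{n!}\,.
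$$

The operator $J$ maps bosonic states, which are symmetric in the pairs, to physical fermion states. It commutes with $H$, and $J^\dagger J=\Gamma$.

Let $\Pi_K$ project on $|k_i|\le K$ for all $i$. We use cutoffs between $K_0=(T\Theta^{a_0})^{1/2}$ and $K_{\max}=\Theta^{-a_1}$. The absolute exponents $a_0,a_1$ are chosen large compared with those in Eqs. (11)–(14), which do not depend on them. Then $\delta_0$ is chosen small enough that $K_0<K_{\max}$ and all the error terms below are small.

For a partition $\mathcal P$ of the pairs into blocks, define its rank $|\mathcal P|$ as $n$ minus the number of blocks. Let $M_{\mathcal P}$ be the matrix whose entries are $N^{-|\mathcal P|}$ when the momentum of every block is conserved modulo $L$, and zero otherwise. Three facts control these matrices.

(i) A cycle of length $m$ contributes to a matrix element of $P_\pi$ the trace of $2m$ translations divided by $N^m$. The moduli of the entries of $P_\pi$ are therefore $M_{\mathcal P}$, with $\mathcal P$ the partition into cycles. At most $n^{2s}$ permutations have rank $s$.

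(ii) A disc of radius $K$ contains at most $CNK^2$ momenta. Bounding row and column sums gives $\|\Pi_KM_{\mathcal P}\Pi_{K'}\|\le(CKK')^{|\mathcal P|}$.

(iii) Entry by entry, $M_{\mathcal P}|W_{ij}|\Pi_K\le CK^2M_{\mathcal P'}\Pi_K$, where $\mathcal P'$ joins the blocks containing $i$ and $j$. Indeed, the amplitude in Eq. (10) is at most $K^2q^2v(q)/A$. If $i$ and $j$ lie in different blocks, conservation fixes $q$ and the amplitude is at most $CK^2/N$. If they lie in one block, the sum over $q$ is at most $CK^2$.

Summing the geometric series over ranks, we find

$$
\|\Pi_K(\Gamma-1)\Pi_K\|\lesssim K^2,\qquad \|\Pi_K\Gamma W\Pi_{K'}\|\lesssim KK'^3,\qquad \|JW\Pi_K\|\lesssim K^3. \tag{11}
$$

For the last bound, apply (iii) on both sides of $\Pi_KW\Gamma W\Pi_K$.

Thus $J$ is nearly an isometry on bosonic states with cutoff $K$. Let $\Lambda_K$ be the orthogonal projector on their image. For such a state $\Psi$ we have $HJ\Psi=JH_0\Psi+JW\Psi$, and the first term stays in the image. For $K'\le K$, Eq. (11) therefore gives

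$$
\|(1-\Lambda_K)H\Lambda_{K'}\|\lesssim K'^3,\qquad \|\Lambda_KJW\Pi_{K'}\|\lesssim KK'^3. \tag{12}
$$

**The fourth step** shows that these states exhaust the low-energy spectrum. We claim that every physical state $X$ with $\Lambda_KX=0$ satisfies

$$
\langle X|H|X\rangle\gtrsim K^2\|X\|^2. \tag{13}
$$

Normalize $X$. Since $\langle J\Psi|X\rangle=\sqrt{n!}\,\langle\Psi|X\rangle$, the hypothesis means that $\Pi_KX=0$. Let $p_{ij}$ project the pair formed by electron $i$ and hole $j$ on $|k|\le K$. If two different pairs share a particle, the product of their projectors has norm at most $CK^2$. This follows from the row and column sums in (ii) for one transposition, since restricting one of the two momenta on each side suffices. Hence $s_i=\sum_jp_{ij}$ obeys $\|s_i^2-s_i\|\le Cn^2K^2$.

Define $Y_m=\sum p_{1j_1}\cdots p_{mj_m}$, summed over distinct holes, with $Y_0=1$. The difference $Y_ms_{m+1}-Y_{m+1}$ consists of at most $n^2$ terms. Each is a sum of the same type with $m-1$ factors, multiplied by some $p_{ij}p_{m+1,j}$. Induction on $m$, for arbitrary subsets of the particles, shows that all sums of this type have norm at most 2, because $n^3K^2$ is small. It follows that

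$$
Y_{m+1}-Y_m=Y_m(s_{m+1}-1)+\text{a term of norm at most }Cn^2K^2 .
$$

Antisymmetry gives $Y_nX=\sum_\pi P_\pi\Pi_KP_\pi^{-1}X=0$. Telescoping from $Y_0$ to $Y_n$ then yields $1\le2n\|(1-s_1)X\|+Cn^3K^2$. Since $s_1$ is nearly a projector, $\langle1-s_1\rangle\ge1/(32n^2)$. The operator $\sum_is_i$ equals $\sum_{|k|\le K}b_k^\dagger b_k$, so

$$
\Big\langle n-\sum_{|k|\le K}b_k^\dagger b_k\Big\rangle\ge\frac1{32n}.
$$

Insert this in Eq. (8) with $r=K^{-1}\ln\beta$. The terms with $|k|>K$ are negligible. The integral is at most $Cn^2/r^2$, because $\nu\le n\|f_x\|$. The left side of Eq. (8) therefore exceeds $1/(64n)$, which proves Eq. (13).

**The fifth step** bounds the effect of virtual transitions out of the range of $\Lambda_{K_0}$. The gap (13) alone is too crude for this, so we treat each momentum scale separately. Let $K_j=2^jK_0\le K_{\max}$ and $\Lambda_j=\Lambda_{K_j}$. For a physical state $X$ with $\Lambda_0X=0$, put

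$$
E=\langle X|H|X\rangle,\qquad u=\max_jK_j\|(1-\Lambda_j)X\| .
$$

Each shell satisfies $\|(\Lambda_i-\Lambda_{i-1})X\|\le2u/K_i$. By Eq. (12), the matrix element of $H$ between $(1-\Lambda_j)X$ and $\Lambda_jX$ is then $\lesssim(u/K_j)\sum_{i\le j}K_i^2u\lesssim K_ju^2$. Using Eq. (13) and $H\ge0$, we get

$$
u^2\lesssim E+K_{\max}u^2. \tag{14}
$$

For $a_1$ large this gives $u^2\lesssim E$.

We now fix $a_1$, and fix $a_0$ so that the gap in Eq. (13) at $K_0$ exceeds $2E_*$. From here on $K_0^2\lesssim T$ and $1/K_{\max}\lesssim1$. For a normalized bosonic $\Psi$ with cutoff $K_0$, decompose $X$ into shells and a remainder beyond the last one. Equations (11) and (12) give

$$
|\langle X|H|J\Psi\rangle|=|\langle X|JW\Psi\rangle|\lesssim\sum_i\frac u{K_i}\,K_iK_0^3+\frac{u}{K_{\max}}K_0^3\lesssim T^{3/2}E^{1/2}.
$$

There are only $O(\ln\beta)$ shells. Consequently, for some $\eta\lesssim T^3$,

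$$
H\ge\Lambda_0(H-\eta)\Lambda_0+\tfrac12(1-\Lambda_0)H(1-\Lambda_0). \tag{15}
$$

The second block lies above $E_*$. By the min-max principle, every level of $H$ below $E_*$ is within $\eta$ of the corresponding level of $H$ compressed to the range of $\Lambda_0$. Compression can only raise levels. It therefore changes each sector's partition function by a relative amount $O(T^2)$, apart from negligible weight.

**The sixth step** evaluates the compressed trace. Write $\Pi=\Pi_{K_0}$. In the basis $J\Psi$ the compressed Hamiltonian is exactly

$$
H_0+(\Pi\Gamma\Pi)^{-1}\Pi\Gamma W\Pi=H_0+\tilde W+O(T^3),\qquad \tilde W=\sum_{i<j}\Pi\,(1-P_{(ij)})W_{ij}\,\Pi. \tag{16}
$$

The error is in operator norm. To obtain it, use $\Pi\Gamma\Pi=\Pi+O(T)$ and $\|\Pi\Gamma W\Pi\|\lesssim T^2$. Every omitted product $P_\pi W_{ij}$ has joined rank at least two in (iii), and together they contribute $O(K_0^6)$.

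Expand the exponential in the perturbation $B$ that is added to $H_0$ in Eq. (16). Although $B$ is not Hermitian, Hölder's inequality bounds the $m$th term of the trace by $(\beta\|B\|)^m\,{\rm Tr}\,e^{-\beta H_0}/m!$. Since $\beta\|B\|\lesssim T$, each sector has partition function

$$
Z_n={\rm Tr}\,e^{-\beta H_0}(1-\beta\tilde W)+O(T^2)\,{\rm Tr}\,e^{-\beta H_0}.
$$

Sum this once with weights $z^n$ and once with weights $nz^n$, so that no error term has to be differentiated. With $\langle\cdot\rangle_0$ denoting the ideal gas,

$$
F=F_0+\langle\tilde W\rangle_0+O(T^3),\qquad \langle n\rangle=\sum_kn_k+\frac{\partial\langle\tilde W\rangle_0}{\partial\Delta_z}+O(T^2). \tag{17}
$$

By Wick's theorem, $\langle\tilde W\rangle_0$ is $\frac12\sum_{k,p}n_kn_p$ times the sum of the direct and exchange elements of $(1-P_{(12)})W_{12}$. The direct element of $W_{12}$ vanishes. Its exchange element is

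$$
\frac4A\,v(k-p)\sin^2\frac{k\wedge p}2=\frac{2\pi}A\frac{(k\wedge p)^2}{|k-p|}+O(K_0^4/N),
$$

because $v(q)-2\pi/q$ is bounded at small $q$. Multiplying out the four translations shows that the direct and exchange elements of $P_{(12)}W_{12}$ both equal

$$
\frac4{AN}\sum_{q\ne0}v(q)\sin\tfrac{q\wedge k}2\sin\tfrac{q\wedge p}2\cos\tfrac{q\wedge(k-p)}2=\frac1{AN}\sum_{q\ne0}v(q)(q\wedge k)(q\wedge p)+O(K_0^4/N).
$$

The leading term is Dyson's vertex, proportional to $k\cdot p$. It is larger than the dipolar term, but it is odd in $p$ and drops out of the thermal sum. Both $\sum_kn_k$ and $\sum_kn_k(1+n_k)$ are $\lesssim1$. Hence $\langle\tilde W\rangle_0=E_x+O(T^3)$, and the $\Delta_z$ derivatives agree to $O(T^2)$. This completes the proof of Eq. (4).

To obtain Eq. (5) we replace the sums by integrals at fixed $h$. Let $\tilde a(x)$ be the Fourier transform of $v$. It is a smoothed Coulomb potential, whose second derivatives decay as $|x|^{-3}$. Poisson summation then shows that Eq. (2) differs from the planar dispersion by at most $Ck^2/L^3$. This changes $M/M_0$ by $O(T^{5/2}(NT)^{-3/2})$.

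Expand $n_k$ to first order in $D'$, which leaves an error $O(T^3)$ in $M/M_0$. Poisson summation converts the remaining one-particle sums to integrals with errors of order $e^{-c\sqrt{NT}}$, which are negligible. They give the second and third terms of Eq. (5).

The kernel in Eq. (3) has gradient at most $C(k^2+p^2)$. Its sum, and the sum for the $\Delta_z$ derivative, may therefore be replaced by integrals with relative error $O((NT)^{-1/2})$. To this accuracy $n_k=\sum_jz^je^{-jk^2/t}$. With $q=k-p$ and $Q=(jk+lp)/(j+l)$ we have $k\wedge p=q\wedge Q$, and the Gaussian integrals separate:

$$
\int d^2k\,d^2p\;e^{-(jk^2+lp^2)/t}\,\frac{(k\wedge p)^2}{|k-p|}=\frac{\pi^{5/2}\,t^{7/2}}{4\,(jl)^{3/2}\sqrt{j+l}} .
$$

The sum in $E_x/N$ becomes this integral times $1/8\pi^2$, so

$$
\frac{E_x}N=\frac{\sqrt\pi}{32}\,t^{7/2}\sum_{j,l\ge1}\frac{z^{j+l}}{(jl)^{3/2}\sqrt{j+l}}+o(t^{7/2}). \tag{18}
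$$

The derivative with respect to $\Delta_z$ inserts $-\beta(j+l)$. Taking $\delta_0<1/2b$, we arrive at Eq. (5).

The new term is positive. Dipolar exchange is repulsive, so it reduces the number of spin waves. The coefficient depends on the well only through $\rho_s$, because it comes from the $1/q$ singularity of $V$. For small $h$, $\Phi=2\zeta(3/2)\ln(1/h)+O(1)$. In a thin layer this logarithm combines with the ideal-gas term as if the stiffness had grown by the fraction $2^{-1/2}\zeta(3/2)\,t^{3/2}$. A short-range spin model has no such singular vertex and misses this term.

Equation (4) also tests the one-spin-wave theory. Let $m=N^{-1}\sum_kn_k$. At low temperature the self-energy of Ref. [2] gives the occupied pole the residue $1-m+3m^2+O(T^3)$, and hence $M/M_0=1-2m+6m^2+O(T^3)$. Its first-order term is correct. The term $6m^2$, which raises $M$ at order $T^2$, is absent from the exact result, and the $T^{5/2}$ term is missing. For the NMR parameters [1], $\Delta_z\simeq0.016$, the new term is about $6\times10^{-5}$ at $T=\Delta_z$ in a thin layer. It does not explain the difference between theory and experiment at higher temperatures. It does provide an exact benchmark for approximate theories and for simulations of the electronic Hamiltonian.

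One limitation should be stated plainly. The sample may contain arbitrarily many thermal wavelengths, but its size is bounded by $N\le T^{-1-\delta}$. We have not proved Eq. (5) with $N\to\infty$ taken first. We expect it to hold in that limit, since its coefficients do not depend on $N$ and linked-cluster power counting at $h>0$ puts all other interaction diagrams at order $T^3\ln T$ or beyond. That argument is not a proof, and removing the size restriction will require control of correlations between distant regions.

&nbsp;

[1] S. E. Barrett *et al.*, Phys. Rev. Lett. **74**, 5112 (1995); M. J. Manfra *et al.*, Phys. Rev. B **54**, R17327 (1996).

[2] M. Kasner and A. H. MacDonald, Phys. Rev. Lett. **76**, 3204 (1996), arXiv:cond-mat/9510021; M. Kasner, J. J. Palacios and A. H. MacDonald, arXiv:cond-mat/9808186.

[3] N. Read and S. Sachdev, Phys. Rev. Lett. **75**, 3509 (1995); C. Timm, S. M. Girvin, P. Henelius and A. W. Sandvik, Phys. Rev. B **58**, 1464 (1998).

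[4] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015); A. Klippel, arXiv:2608.25506. For the three-dimensional magnetization see OpenAI, *The first lattice correction to Bloch's law*, preprint (2026), github.com/openai/math.

[5] C. P. Hofmann, arXiv:1205.5293 and arXiv:1207.5937.

[6] Yu. A. Bychkov, S. V. Iordanskii and G. M. Eliashberg, JETP Lett. **33**, 143 (1981); C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).

[7] S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[8] R. L. Doretto, A. O. Caldeira and S. M. Girvin, Phys. Rev. B **71**, 045339 (2005).

[9] A. Wójs *et al.*, arXiv:cond-mat/0407449; M. K. Das, arXiv:2611.18779.

[10] J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985); M. Ippoliti, R. S. K. Mong, F. F. Assaad and M. P. Zaletel, Phys. Rev. B **98**, 235108 (2018).

[11] C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

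[12] F. J. Dyson, Phys. Rev. **102**, 1217 and 1230 (1956).

[13] M. Combescot, O. Betbeder-Matibet and F. Dubin, Phys. Rep. **463**, 215 (2008).
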